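# A Rounding Approach to the Electric Mobility Problem with Provable Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an approximation scheme for the NP-hard *Electric Vehicle Fleet Charging and Allocation Problem*. It treats the original model, with continuous charging and photovoltaic surplus, for every fleet size and horizon. The battery may be discharged an $\varepsilon$-fraction below its nominal minimum. With bounded price ratios and no surplus, the expected cost is at most $1+\varepsilon$ times the optimum. For the discretized model used in the hybrid quantum-classical method of Veshchezerova et al., we obtain exactly feasible solutions. With $K$ charge levels and $T$ time steps, their loss against the linear relaxation is at most the savings of $O(K\log(KT))$ vehicles, however many vehicles and reservations there are. This bound is tight up to the logarithm, and the tolerance in the approximation scheme cannot be removed unless P = NP. In contrast, the existing hybrid method can stay a constant factor from the optimum even with an ideal annealer.

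## I. Introduction

An operator of shared electric vehicles must decide which vehicle serves each reservation and when each vehicle charges. Varga, Raidl and Limmer [2] formulated this as the Electric Vehicle Fleet Charging and Allocation Problem (EVFCAP). They proved it NP-hard and treated it by mixed integer programming and Benders decomposition. Large neighborhood search later improved the results on large instances [3].

Quantum heuristics handle battery inequalities poorly. Veshchezerova et al. [1] therefore generate single-vehicle plans classically, by column generation. A quantum annealer then selects among the plans by solving a quadratic unconstrained binary optimization (QUBO) problem. Musab et al. [4] recently proposed a hybrid Benders method for bidirectional charging. None of these methods has a polynomial-time guarantee on solution quality.

Guarantees are known for neighboring problems. For fixed-interval drone deliveries with arbitrary profits and no recharging, Jana and Mandal give an approximation scheme for one drone and a $1/4$-approximation for sufficiently large fleets [5]. They also give constant factors for minimizing the fleet when battery stations exist [6]. Configuration rounding achieves $1-1/e$ for separable assignment problems [7]. Shapley–Folkman bounds [8] lose one vehicle per coupling constraint, which here means one per reservation. Large-fleet guarantees exist for stationary stochastic vehicle sharing [9], which has no fixed timetable.

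In this work, we show that the selection step can be done almost optimally by *rounding a linear program*. To our knowledge, this gives the first approximation scheme for EVFCAP. The rounding of the discretized model adapts the iterated rounding of Karmarkar and Karp [10] and the blocking of permutations used in discrepancy theory [11], [12]. The continuous model uses a mean-preserving random grid, as in Markov chain approximations of control problems [13]. The lower bound is modeled on reductions for length-bounded disjoint paths [14].

*Structure of the paper.* Section II states the problem and the results. Section III presents and analyzes the algorithms. Section IV proves the lower bounds and compares with [1]. Section V discusses the consequences.

## II. Problem statement

### A. Original formulation

There are $n$ vehicles and $T$ time steps. We normalize the battery capacity to $1$, and vehicle $v$ starts with state of charge (SoC) $b_v\in[0,1]$. Reservation $r$ occupies the steps in $[s_r,f_r)$ and consumes $e_r\in(0,1]$. It is served by at most one vehicle, and the reservations of a vehicle do not overlap. A vehicle that is free during a step may charge any amount in $[0,p]$, where we may take $0<p\le1$.

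Let $Q_t$ be the total charge in step $t$ and $S_t\ge0$ the free photovoltaic surplus. With nonnegative prices $c_t,c,\alpha$, a schedule costs

$$
C=\sum_t c_t(Q_t-S_t)^+ + c\sum_{r\text{ uncovered}}e_r+\alpha\sum_v\bigl(1-\text{final SoC of }v\bigr).
$$

A schedule is *$\varepsilon$-feasible* if every SoC stays in $[-\varepsilon,1]$, and *feasible* if this holds with $\varepsilon=0$. Let $\mathrm{OPT}$ be the least cost of a feasible schedule. We write

$$
\beta=c+\alpha,\qquad D=\sum_r e_r,\qquad W=D+\sum_v(1-b_v).
$$

Thus $W$ is the energy needed to serve every reservation and finish with full batteries.

**Theorem 1.** *For every fixed $\varepsilon>0$, a randomized polynomial-time algorithm returns an $\varepsilon$-feasible schedule with the following guarantees.*

*(a) On every instance, $\mathbb E C\le \mathrm{OPT}+\varepsilon\beta(D+n)$.*

*(b) If all $S_t=0$, then $\mathbb E C\le\mathrm{OPT}+\varepsilon\beta W$. If also $c_t,c,\alpha\in[c_{\min},\rho c_{\min}]$ for a fixed $\rho$, one can achieve $\mathbb E C\le(1+\varepsilon)\mathrm{OPT}$.*

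### B. Extended formulation and master problem

The model of [1] has $K$ equally spaced SoC levels, energies on this grid, charge amounts in $\{0,p\}$, and no surplus. A plan for one vehicle is a path in a graph $G$ whose nodes are pairs (time, level). The arcs represent idling, charging and reservations. The *master problem* selects one path per vehicle and uses each reservation at most once. Let $\mathrm{LP}$ be the value of its linear relaxation.

Relative to idling, a reservation arc saves $w_a=(c-\alpha)e_r$ and a charging arc saves $w_a=(\alpha-c_t)p$. Let $\Gamma$ be the largest total saving of one path, starting from any level at time $0$.

**Theorem 2.** *Let $M=7K\bigl(1+\lfloor\log_{4/3}(2KT)\rfloor\bigr)$. A deterministic algorithm, polynomial in $n$ and the size of $G$, finds:*

*(a) an integer solution of the master problem of cost at most $\mathrm{LP}+M\Gamma$;*

*(b) a feasible schedule of cost at most $\mathrm{LP}+4\beta\frac Mn(D+n)$, if charging may stop at a full battery, as in the original formulation.*

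## III. Rounding approach

Both algorithms first build a schedule with a few *spare* vehicles and then remove them. Throughout, $0\le\varepsilon\le1/4$.

### A. Repairing plans

**Lemma 1.** *A vehicle with any initial SoC in $[-\varepsilon,1]$ can take over an $\varepsilon$-feasible plan, remain $\varepsilon$-feasible, and increase the cost by at most $3\beta$.*

*Proof.* The vehicle charges as planned, stopping when full. It omits each reservation at whose start its SoC is below the planned SoC.

While the vehicle is behind, its SoC does not decrease. Its shortfall is initially at most $2$, never grows, and falls by $e_r$ at each omission. Once it has caught up, it never falls behind again. It therefore omits at most $3$ units of energy and finishes at most $2$ below the plan. No $Q_t$ increases. ∎

**Lemma 2.** *An $\varepsilon$-feasible schedule for the fleet and $M$ spares can be converted into one for the fleet alone, at extra cost at most $3\beta\frac Mn(D+n)$.*

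*Proof.* Delete the $M$ plans that serve the least energy. Together they serve at most $MD/n$, and deleting them increases no charging or terminal cost. The number of real vehicles without a plan now equals the number of surviving spare plans. Match them and apply Lemma 1. ∎

### B. Rounding the master problem

*Proof of Theorem 2.* Use a variable $x_a\ge0$ for each charging or reservation arc, and a slack $y_r\ge0$ for each reservation. Let $n_\ell$ vehicles start at level $\ell$. By flow decomposition, the master relaxation is equivalent to maximizing $\sum_a w_ax_a$ subject to

$$
\sum_{a\text{ serves }r}x_a+y_r=1,
$$

$$
I_\ell(t):=n_\ell+\sum_{\substack{a\text{ ends at level }\ell\\ \text{by time }t}}x_a-\sum_{\substack{a\text{ starts at level }\ell\\ \text{by time }t}}x_a\ \ge0\qquad(0\le t<T).
$$

Here $I_\ell(t)$ is the flow on the idle arc.

Take a basic optimal solution, and let $f$ of the variables $x_a,y_r$ be fractional. Every reservation equation contains a positive variable. One that contains a fractional variable contains at least two, so there are at most $f/2$ such equations. A basic solution has at most $KT+r_{\max}$ positive variables, where $r_{\max}$ is the number of reservations. Hence $f+r_{\max}-f/2\le KT+r_{\max}$, that is, $f\le2KT$.

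Repeat the following round while fractional variables remain. Again $f$ denotes their number.

1. For each level, list in time order the starts and ends of fractional arcs at that level. Split each list into consecutive blocks of eight, with fewer than eight entries left over.
2. Fix the integer variables, and confine each fractional variable between its floor and its ceiling.
3. Keep the reservation equations. For each block, require the sum over its ends minus the sum over its starts to keep its present value.
4. Move to a vertex of this polytope that maximizes the saving.

The current point lies in the polytope, so the saving does not decrease. There are at most $f/2$ nontrivial reservation equations and $2f/8$ block equations. At most $3f/4$ variables therefore remain fractional.

The entries contributing to $I_\ell(t)$ form a prefix of a list, consisting of whole blocks and at most seven further entries. So $I_\ell(t)$ changes by at most $7$ per round.

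After at most $j=1+\lfloor\log_{4/3}(2KT)\rfloor$ rounds, $x$ is integral and every $I_\ell(t)\ge-7j$. Add $7j$ spares at each level, $M$ in all. Then $x$ extends to an integer flow, which decomposes into one path per vehicle.

Deleting the spare paths loses at most $M\Gamma$, which proves (a). The schedule including the spares costs at most $\mathrm{LP}+\alpha M$, so Lemma 2 with $\varepsilon=0$ proves (b). ∎

### C. Two reductions for the original formulation

We turn to Theorem 1(a). Assume that $1/\varepsilon$ is an integer. It suffices to obtain the error $O(\varepsilon)\beta(D+n)$, with an absolute constant, and then rescale $\varepsilon$.

**Small fleets.** Suppose $n<\varepsilon^{-15}$, and put $\zeta=\varepsilon/(T+1)$. Round each $b_v$ down and each $e_r$ up to a multiple of $\zeta$, keeping the true penalties for uncovered reservations. Allow only charge amounts that are multiples of $\zeta$.

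Rounding down the charges of an optimal schedule lowers every SoC by between $0$ and $\varepsilon$. The result is $\varepsilon$-feasible and costs at most $\mathrm{OPT}+\alpha\varepsilon n$.

Dynamic programming finds the best $\varepsilon$-feasible rounded schedule. A state records the step and, for each vehicle, its SoC and the time at which it becomes free. A transition chooses the actions of all free vehicles jointly. This takes $(T/\varepsilon+r_{\max})^{O(n)}$ operations, which is polynomial for fixed $\varepsilon$. Executing the result with the true data, and stopping charging when full, lowers no SoC and raises no cost.

**Long horizons.** The next lemma bounds the demand per vehicle.

**Lemma 3.** *It suffices to treat instances with $D\le n/\varepsilon$.*

*Proof.* Set $\tau_0=0$. Let $\tau_{j+1}$ be the first time $t\le T$ such that the reservations contained in $[\tau_j,t)$ have total energy above $n/\varepsilon$. Stop when no such time exists. This produces $\nu\le\varepsilon D/n$ cuts.

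Delete all reservations that occupy a step $\tau_j-1$ with $j\ge1$. The others fall into $\nu+1$ pieces, each with demand at most $n/\varepsilon$. Treat each piece as an instance. Vehicles start full in every piece but the first, and the terminal penalty is zero in every piece but the last.

An optimal schedule serves at most $n$ deleted reservations per cut. Restrict it to the pieces, stopping charging when full. This shows that the optima of the pieces, plus the penalty for the deleted reservations, sum to at most $\mathrm{OPT}+cn\nu$.

Solve the pieces and join their schedules by Lemma 1, at cost at most $3\beta n\nu$. The errors within the pieces sum to $O(\varepsilon)\beta(D+(\nu+1)n)$. Since $n\nu\le\varepsilon D$, the total error is $O(\varepsilon)\beta(D+n)$. ∎

From now on, $n\ge\varepsilon^{-15}$ and $D\le n/\varepsilon$.

### D. A relaxation on a random grid

Deterministic rounding of energies accumulates an error with every action, and reservations can be arbitrarily small. We therefore round at random, preserving the mean.

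Put $\delta=\varepsilon/2$ and $\eta=\delta^3$. The grid $\{-\delta,-\delta+\eta,\dots,1\}$ has $k=O(\varepsilon^{-3})$ levels. Divide each step into $1/\eta$ *slots*, each allowing a charge of at most $\bar p=p\eta\le\eta$. Charges in slots add up to admissible charges in steps, and a charge in a step can be spread evenly over its slots.

For $u\ge0$, let $\langle u\rangle$ be $u$ rounded at random to an adjacent multiple of $\eta$, with mean $u$. Then

$$
\operatorname{Var}\langle u\rangle\le\eta u,\qquad \Pr[\langle u\rangle\ne0]\le u/\eta. \tag{1}
$$

A *grid vehicle* at level $\ell$ has two kinds of actions:

- If $\ell-e_r\ge-\delta$, it may serve $r$ and then move to $\ell-\langle e_r\rangle$.
- If $\ell<1$, it may charge during a slot $\sigma$ and then move to $\ell+\langle\bar p\rangle$.

Moves take place at the end of an action and stay on the grid. Let $n_\ell$ count the vehicles whose $b_v$ rounds down to $\ell$.

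Introduce nonnegative variables $x_{r,\ell}$ and $x_{\sigma,\ell}$ for the actions. Let $L_\ell(\sigma)$ be the sum of the variables of the actions at level $\ell$ that occupy slot $\sigma$. Define

$$
J_\ell(\sigma)=\sum_{a\text{ finished before }\sigma}x_a\bigl(\Pr[a\text{ ends at }\ell]-\mathbf 1[a\text{ starts at }\ell]\bigr),
$$

$$
U=\sum_{r,\ell}e_rx_{r,\ell},\qquad Q_t=\bar p\sum_{\sigma\in t}\sum_\ell x_{\sigma,\ell},\qquad Q=\sum_tQ_t .
$$

The *grid relaxation* is

$$
\begin{aligned}
\min\ &\sum_tc_t(Q_t-S_t)^++c(D-U)+\alpha\Bigl(\sum_\ell n_\ell(1-\ell)+U-Q\Bigr)\\
\text{s.t. }&L_\ell(\sigma)\le n_\ell+J_\ell(\sigma),\qquad \sum_\ell x_{r,\ell}\le1,\qquad Q\le D+n.
\end{aligned}\tag{2}
$$

This is a linear program of polynomial size once the positive parts are linearized. Call its value $\mathrm{LP}_\eta$. Summing the first constraint over $\ell$ gives $L_\ell(\sigma)\le n$.

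We will let grid vehicles follow real ones, and later the reverse. The *lag* of a follower is the positive part of the leader's SoC minus its own. A follower omits a reservation whenever its lag exceeds $\delta$. One estimate covers both directions.

**Lemma 4.** *Consider a bounded sequence of events, each changing the lag $g$ of one vehicle to $g'\le(g-d+\xi)^+$. Suppose that the vehicle and the numbers $d\in[0,1]$, $u\ge0$ are determined by the past, and that $d=0$ unless $g>\delta$. Suppose also that, conditionally on the past, $\mathbb E\xi=0$ and $\mathbb E\xi^2\le\eta u$. Vehicles may join with lag zero. Let $V$ be the sum of the squared initial lags plus $\eta\,\mathbb E\sum u$. Then*

$$
\mathbb E\sum d\le V/\delta^2,\qquad \mathbb E\sum g_{\rm final}\le\delta\,\mathbb E[\text{number of vehicles}]+V/\delta .
$$

*Proof.* We have $(z+\xi)^+\le|z^++\xi|$ for every real $z$. The conditional mean of $g'^2$ is therefore at most $((g-d)^+)^2+\eta u$.

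Suppose $d>0$. Then $g^2-((g-d)^+)^2$ is at least $d\delta$ when $d\le g$, and at least $\delta^2$ otherwise. In both cases it is at least $\delta^2d$.

Summing over the events gives $\delta^2\,\mathbb E\sum d+\mathbb E\sum g_{\rm final}^2\le V$. Finally, use $g\le\delta+g^2/\delta$. ∎

**Lemma 5.** $\mathrm{LP}_\eta\le\mathrm{OPT}+\varepsilon\beta(D+n)$.

*Proof.* Let a grid vehicle follow each vehicle of an optimal schedule. Its initial lag is below $\eta$.

When the leader charges $q\le\bar p$ in a slot, the follower takes the charging action with probability $q/\bar p$. Its level then rises by $\langle q\rangle$ in distribution. If it is already at level $1$, it does nothing and its lag stays zero.

When the leader serves $r$ and the lag is at most $\delta$, the follower's level is at least $e_r-\delta$, and it serves $r$ too. Otherwise it omits $r$, and we set $d=e_r$.

Let $\xi$ be the rounding error, with the sign that increases the lag, and let $u$ be the leader's energy in the event. By (1), Lemma 4 applies. The leaders charge at most $D+n$ in total, so

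$$
V\le n\eta^2+\eta(2D+n)\le2\eta(D+n).
$$

The expected omitted energy and the expected total final lag are thus each at most $2\delta(D+n)$.

Set each $x_a$ to the expected number of times action $a$ is taken. No more vehicles are busy at a level than are present there, so the first constraint of (2) holds on taking expectations. Each reservation is served at most once. Each $Q_t$ is at most its value in the optimal schedule. The last term of the objective is the followers' expected terminal penalty. The bound follows from $2\delta=\varepsilon$. ∎

### E. Rounding the grid relaxation

Take an optimal solution of (2), and put $h=\lceil n^{2/3}\rceil$. The algorithm has five stages.

1. **Label.** Each reservation is a *task*. It receives label $\ell$ with probability $x_{r,\ell}$, and otherwise stays unlabeled and uncovered. For each slot with $m=\sum_\ell x_{\sigma,\ell}>0$, create $\lceil m\rceil$ charging tasks of energy $\bar pm/\lceil m\rceil$. Each receives label $\ell$ with probability $x_{\sigma,\ell}/m$. All labels are independent.
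2. **Discard.** Consider a task with label $\ell$ and first slot $\sigma$. Discard it if more than $L_\ell(\sigma)+1+h$ other tasks with that label occupy $\sigma$. These counts are taken before any discarding.
3. **Dispatch.** Process the retained tasks by first slot. Give each to a free grid vehicle whose level equals the label. If there is none, create a spare with that initial level. Only then draw the task's move, $-\langle u\rangle$ for a reservation and $+\langle u\rangle$ for a charging task of energy $u$. The move takes effect when the task ends.
4. **Follow.** Each real vehicle follows its grid vehicle. A spare starts with SoC equal to its initial level. The real vehicle charges the energy of each charging task, stopping when full. It serves a reservation if its lag is at most $\delta$ and omits it otherwise.
5. **Remove the spares** by Lemma 2.

For the analysis, draw independent moves for the discarded tasks too.

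**Lemma 6.** *Given its label and move, a task is discarded with probability at most $\gamma=2n^{-1/3}$. The number $M$ of spares satisfies $\mathbb EM=O(\varepsilon n)$.*

*Proof.* The count in stage 2 is a sum of independent indicators and is independent of the task itself. Its mean is at most $L_\ell(\sigma)+1\le n+1$, because a slot has fewer than $m+1$ charging tasks. Its variance is at most its mean. Chebyshev's inequality gives the bound $(n+1)/h^2\le\gamma$.

Let $\hat J_\ell(\sigma)$ be the net number of moves into $\ell$ by all labeled tasks finished before $\sigma$. Let $J^\circ_\ell(\sigma)$ be the same number for retained tasks. The expected number of charging moves up from $\ell$ in a slot is

$$
\lceil m\rceil\cdot\frac{x_{\sigma,\ell}}m\cdot\frac{\bar pm}{\lceil m\rceil\eta}=x_{\sigma,\ell}\frac{\bar p}{\eta},
$$

exactly as in (2). Hence $\mathbb E\hat J_\ell=J_\ell$. By (1), the expected number of nonzero moves is at most $N=(2D+n)/\eta=O(\varepsilon^{-4}n)$.

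Suppose $M_\ell>0$ spares are created at level $\ell$, the last in slot $\sigma$. Immediately afterward, all $n_\ell+M_\ell+J_\ell^\circ(\sigma)$ vehicles at that level are busy. The task just dispatched was retained, so their number is at most $L_\ell(\sigma)+h+2$. The first constraint of (2) now gives

$$
M_\ell\le h+2+\max_\sigma\bigl|\hat J_\ell(\sigma)-J_\ell(\sigma)\bigr|+Z_\ell ,
$$

where $Z_\ell$ counts the discarded tasks with a nonzero move into $\ell$. We have $\mathbb E\sum_\ell Z_\ell\le\gamma N$.

The process $\hat J_\ell-J_\ell$ consists of partial sums of independent centered variables, ordered by finishing time. A move affects two levels, so the final variances sum over $\ell$ to at most $2N$. Doob's $L^2$ inequality and the Cauchy–Schwarz inequality yield

$$
\mathbb EM\le k(h+2)+2\sqrt{2kN}+\gamma N=O(\varepsilon^{-4}n^{2/3}).
$$

This is $O(\varepsilon n)$ because $n\ge\varepsilon^{-15}$. ∎

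*Proof of Theorem 1(a).* A real vehicle serves $r$ only when its grid vehicle has level $\ell\ge e_r-\delta$ and its lag is at most $\delta$. Its SoC therefore stays at least $-2\delta=-\varepsilon$.

Condition on all labels and reveal the moves in the order of dispatch. Each move is drawn after its vehicle is chosen, so its rounding error has conditional mean zero. Stopping at a full battery gives lag zero, since grid levels never exceed $1$. Thus Lemma 4 applies, with zero initial lags, $d=e_r$ for an omitted reservation, and

$$
V\le\eta(U+Q)\le2\eta(D+n).
$$

We compare the schedule after stage 4 with the three terms of (2).

- The total charge in step $t$ never exceeds $Q_t$, so the energy cost is no larger.
- The expected uncovered energy is at most $D-U+\gamma D+2\delta(D+n)$.
- The expected total final deficit of the grid vehicles is at most $\sum_\ell n_\ell(1-\ell)+2\,\mathbb EM+U-(1-\gamma)Q$. The lags add at most $\delta(n+\mathbb EM)+2\delta^2(D+n)$.

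Since $\gamma=O(\varepsilon)$ and $\mathbb EM=O(\varepsilon n)$, the expected cost is at most $\mathrm{LP}_\eta+O(\varepsilon)\beta(D+n)$. By Lemma 2, stage 5 adds $O(\varepsilon)\beta(D+n)$ in expectation. Lemma 5 completes the proof. ∎

### F. From the additive to the relative guarantee

The term $n$ in part (a) matters only when the fleet is lightly loaded. In that case we can shrink most of the batteries.

*Proof of Theorem 1(b).* Assume $W>0$, since otherwise idling is optimal, and put $\theta=W/(\varepsilon n)$. If $\theta\ge\varepsilon/4$, then $n\le4W/\varepsilon^2$. Part (a) with accuracy $\varepsilon^3$ then has error at most $5\varepsilon\beta W$.

Suppose $\theta<\varepsilon/4$. Call an initial deficit $1-b_v$ or a reservation *large* if it exceeds $\theta$, and *small* otherwise. At most $\varepsilon n$ of them are large in total. Form the following independent instances:

1. Each vehicle with a large deficit, alone and without reservations.
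2. Each large reservation, with one full spare.
3. All remaining vehicles and reservations, with $\lfloor2\varepsilon n\rfloor$ full spares and every SoC restricted to $[1-2\theta,1]$.

We claim that their optima sum to at most $\mathrm{OPT}$. In an optimal schedule, call a vehicle's initial deficit and its served reservations its *debits*. The SoC never exceeds $1$. The vehicle's charging can therefore be apportioned among its earlier debits, with none receiving more than its size.

Any group of these debits, with its apportioned charging, is a plan for a separate vehicle. The deficit of that vehicle stays between zero and the total of the group. Splitting plans in this way preserves the cost.

Make each large debit a group of its own. Split each vehicle's small debits greedily into groups of total at most $2\theta$, all but the last exceeding $\theta$. A vehicle with a small deficit keeps the group containing that deficit. At most $W/\theta+\varepsilon n=2\varepsilon n$ groups of small debits then need a spare. This proves the claim.

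Instances of the first two kinds are solved exactly by at most two linear programs each. The third is an instance with capacity $2\theta$. Part (a) with accuracy $\varepsilon^2$ solves it with error at most

$$
\varepsilon^2\beta\bigl(D+2\theta\cdot2n\bigr)\le5\varepsilon\beta W,
$$

and all its SoCs stay above $1-4\theta>0$.

It remains to remove $m\le3\varepsilon n$ spares, all initially full. At least $(1-\varepsilon)n\ge m$ real vehicles have small deficits. Choose the $m$ of them with the least sum of initial deficit and served energy. These sums total at most $mW/((1-\varepsilon)n)\le4\varepsilon W$.

Cancel their plans and give them the spares' plans unchanged. Their SoCs are lower than planned by at most $\theta\le\varepsilon$, so the schedule is $\varepsilon$-feasible. The cost rises by at most $4\varepsilon\beta W$. Rescaling $\varepsilon$ proves the first assertion.

In every schedule, the charged energy, the uncovered energy and the final deficits sum to $W$. Hence $\mathrm{OPT}\ge c_{\min}W$. Since $\beta\le2\rho c_{\min}$, rescaling $\varepsilon$ again gives the second assertion. ∎

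## IV. Lower bounds and comparison

### A. Limits of exactly feasible schedules

**Theorem 3.** *There are a constant $\kappa>0$ and a family of discretized instances with $K,T=\Theta(n)$, $D=O(n)$, $\Gamma\le2$, and prices in $\{1,2\}$, with the following properties.*

*(a) It is NP-hard to find a feasible schedule of cost at most $\mathrm{OPT}+\kappa n$, with either continuous or on/off charging.*

*(b) On infinitely many of these instances, every feasible schedule costs at least $\mathrm{LP}+\kappa n$.*

On this family $\mathrm{OPT}=O(n)$ and $\kappa n=\Omega(K\Gamma)$. So Theorem 1 needs its tolerance unless P = NP (NP ⊆ BPP for randomized algorithms). Theorem 2 is tight up to a factor $O(\log K)$.

*Proof.* We use Feige's theorem [15]. Consider 3-CNF formulas with three distinct variables per clause and exactly five occurrences per variable. For some $\mu>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a $\mu$-fraction of the clauses.

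*Construction.* Given $m$ clauses, put $n=3m$. Build an acyclic graph with a source, a sink, one node per clause, and nodes $X_i,Y_i$ for each occurrence $i$. Let $i^+$ be the cyclically next occurrence of the same variable. The arcs are:

- an arc from the source to each $X_i$;
- a *true* arc $X_i\to Y_i$ and a *false* arc $X_i\to Y_{i^+}$;
- an arc from each $Y_i$ to its clause;
- three parallel arcs from each clause to the sink.

An arc entering $Y_i$ has weight $\omega=1$ if its truth value falsifies occurrence $i$. One sink arc of each clause also has weight $1$. All other arcs have weight $0$.

Number the nodes $0,\dots,T$ in topological order, so that $T=2n+m+1$. We work in integer energy units and normalize afterward. An arc from node $s$ to node $f$ becomes a reservation $[s,f)$ of energy $6T-3(f-s)+\omega$.

Take $n$ full vehicles of capacity $B=21T+1$, with $p=1$, $c_t=\alpha=1$ and $c=2$. A schedule costs $2D$ minus its served energy. There are $5n$ reservations, and one vehicle serves at most $B+T$. This gives the stated bounds on $K$, $D$ and $\Gamma$.

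A vehicle that serves $j$ reservations and is free for $z$ steps must satisfy

$$
6Tj-3(T-z)+\sum\omega\le B+z .
$$

This excludes $j\ge5$. For $j=4$ it forces $z=0$ and $\sum\omega\le1$. The reservations then form a source–sink path of weight at most $1$, and every such path is feasible. Call such a vehicle *complete*. A complete vehicle serves $21T$ or $21T+1$, and any other serves at most $18T$.

*Satisfiable formulas.* Route each variable's five vehicles along the arcs of its truth value. Every clause is reached by a vehicle of weight zero, which takes the sink arc of weight $1$. All vehicles are complete, and the served energy is at least $21Tn$.

*Unsatisfiable formulas.* Suppose $u$ vehicles are incomplete. At most $u$ variables have an $X$-node that lies on no complete path. Call these variables exceptional.

Each $Y$-node has one outgoing arc. For any other variable, the five complete paths therefore form a perfect matching in its 10-cycle. Their arcs are all true or all false, which assigns the variable a value.

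At most $u$ clauses have a sink arc of weight $1$ that lies on no complete path. Every other clause is reached with weight zero, so it is satisfied unless it contains an exceptional variable. At most $u+5u$ clauses are thus violated.

In the negative case of Feige's theorem, $u\ge\mu n/18$. The served energy is then at most

$$
(21T+1)n-3Tu\le21Tn-(\mu T/6-1)n .
$$

For large formulas, the gap to $21Tn$ exceeds $\kappa nB$ for a constant $\kappa>0$. Dividing by $B$ proves (a).

*The relaxation.* For any formula, send flow $1/2$ on every true and false arc, and flow $1$ on every other arc. At each clause, $3/2$ units arrive with weight zero. Send one of these units along the sink arc of weight $1$. This is a fractional master solution serving at least $21Tn$, so the negative instances prove (b). ∎

### B. The restricted master problem

The method of [1] solves the integer master problem only over the columns generated for the relaxation. Its stopping rule does not ensure that these columns contain a good schedule.

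**Corollary 4.** *There are instances with fixed $K$ and $T$ and with $n\to\infty$ on which Theorem 2 gives cost $\mathrm{LP}+O(1)$, where $\mathrm{LP}=\Theta(n)$. On the same instances, an execution of column generation ends with a pool whose integer optimum is at least $\mathrm{LP}+\kappa n$.*

*Proof.* Fix an instance from Theorem 3(b), and take $j$ copies of every vehicle and reservation. Run column generation on one copy, and mirror each iteration in all the others.

The restricted relaxation splits over the copies, so the mirrored dual solutions are optimal. Two copies of a reservation overlap in time. Every path of the large instance therefore projects to a path of the small one with the same reduced cost. The mirrored columns are thus shortest paths for the pricing problem, and the execution stops when the small one does.

The relaxation value is $j$ times that of one copy. The restricted integer problem also splits, so its gap is at least $\kappa n$. Meanwhile $M$ and $\Gamma$ do not depend on $j$. ∎

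This execution adds several tied columns per iteration and breaks ties unfavorably. It is a worst-case statement about the stopping rule and says nothing about typical runs.

The defect is easy to repair. Add the $n$ paths of Theorem 2(a) to the pool before forming the QUBO. With sufficiently large penalties, its ground state then costs at most $\mathrm{LP}+M\Gamma$ and is no worse than before. The rounded schedule also provides a starting point and a fallback for the annealer.

## V. Discussion

We have shown that the decomposition of [1] can be made near-optimal in polynomial time. Theorem 2 does this for the discretized model without violating any constraint. The proof of part (a) also allows arbitrary arc costs and nonlinear charging curves. Theorem 1 restores continuous charging, arbitrary energies and photovoltaic surplus, at the price of an arbitrarily small battery reserve. It relies on penalties being proportional to energy, as they are in EVFCAP.

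These results also limit what a quantum solver can gain in solution quality. On the master problem, no solver can beat classical rounding by more than the savings of $O(K\log(KT))$ vehicles. For fixed $K$ and $T$, this amount stays bounded as the fleet grows. Theorem 3 shows that the hardness persists when the fleet size is comparable to the number of charge levels.

The guarantees are theoretical, and we report no experiments. The constants are large, and the small-fleet case of Theorem 1 has a running-time exponent polynomial in $1/\varepsilon$. We therefore claim no practical improvement on the benchmark fleets of at most 20 vehicles used in [1]. It remains open whether the logarithm in Theorem 2 can be removed.
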